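# Equivariant extensions of non-abelian and higher holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tradler, Wilson and Zeinalian extended the holonomy of an abelian gerbe to an equivariantly closed form on the space of maps from the 2-torus. We prove their theorem for every smooth function that is invariant under thin homotopy, on tori of every dimension $n\ge2$. This includes the Wilson surface functions of non-abelian gerbes. For an arbitrary closed oriented source with a vector field, we give a necessary and sufficient condition for a natural extension to exist. We also classify the natural multiplicative extensions of abelian holonomy.

## 1. Introduction

### Previous results

Bismut [Bi] extended the trace of the holonomy of a vector bundle to an equivariantly closed form on loop space; see also [GJP]. For an abelian gerbe with connection on $M$, Tradler, Wilson and Zeinalian [TWZ, Theorem 4.17, Corollary 4.18] constructed forms $hol_{2k,2\ell}$ on $C^\infty(T^2,M)$, starting with the holonomy, such that
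$$d\,hol_{2k,2\ell}=-\iota_{\mathbf t}\,hol_{2k+2,2\ell}=-\iota_{\mathbf u}\,hol_{2k,2\ell+2}.$$
Hence $\sum a^kb^\ell hol_{2k,2\ell}$ is closed under $d+\iota_{\mathbf t}+\iota_{\mathbf u}$ when $a+b=1$. They left non-abelian and higher gerbes for future work, and noted that they had no natural candidate for other surfaces.

Non-abelian surface holonomy was constructed in [FP, SW2]. Abbaspour and Wagemann [AW] represented it in higher Hochschild homology, and Glass [Gl] computed its first derivative. Han and Mathai built gerbe-twisted equivariant theories on $C^\infty(T^2,M)$ and $C^\infty(S^2,M)$ [HM1, HM2], and Dai and Han [DH] constructed an elliptic Bismut–Chern character. These last three works concern forms with coefficients in line bundles. To my knowledge, neither an equivariant extension of non-abelian surface holonomy nor an existence criterion for general sources was known.

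### Conventions

Throughout, $\Sigma$ is a closed connected oriented manifold of dimension $n\ge2$, and $X=C^\infty(\Sigma,M)$. Functions, forms and currents are complex valued. Currents are regarded as forms with distributional coefficients.

Smooth functions and forms on $X$ are defined through their restrictions to *plots*, that is, smooth finite-dimensional families of maps. On Fréchet spaces this is the usual notion of smoothness. In particular, derivatives are continuous multilinear maps and the chain rule holds [KM, Chapter I]. Put $\Omega^{ev}(X)=\prod_j\Omega^{2j}(X)$.

A vector field $v$ on $\Sigma$ induces the vector field $\tilde v(\gamma)=d\gamma(v)$ on $X$. We put
$$D=d+\iota_{\tilde v}\quad\text{on }X,\qquad \delta=d-\iota_v\quad\text{on }\Sigma .$$

A smooth homotopy is *thin* if its differential has rank at most $n$ everywhere. Let $\mathcal T(M)$ be the algebra of smooth functions on $X$ that are invariant under thin homotopy. *Natural* means compatible with all smooth maps $M\to M'$.

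### New results

**Theorem A.** Let $\Sigma=T^n$, with coordinate fields $v_1,\dots,v_n$. For every $F\in\mathcal T(M)$ there are forms $F_m\in\Omega^{2|m|}(X)$, $m\in\mathbb N^n$, linear in $F$ and natural, such that $F_0=F$ and
$$dF_m=-\iota_{\tilde v_j}F_{m+1_j}\qquad(j=1,\dots,n),$$
where $1_j$ is the $j$th unit vector.

For the holonomy of an abelian gerbe on $T^2$ these are the forms of [TWZ]. The theorem applies equally to Wilson functions of non-abelian gerbes (§6).

For a general source, call $v$ *admissible* if some odd current $\beta=\beta_1+\beta_3+\cdots$ on $\Sigma$ solves
$$(\iota_v-d)\beta=1.\tag{$\star$}$$

**Theorem B.** Each solution $\beta$ of $(\star)$ gives a natural algebra homomorphism $\mathrm{Ch}_\beta:\mathcal T(M)\to\Omega^{ev}(X)$ such that $\mathrm{Ch}_\beta(F)$ has degree zero part $F$ and $D\,\mathrm{Ch}_\beta(F)=0$. If $\beta'$ is a smooth solution, then $\mathrm{Ch}_{\beta'}(F)-\mathrm{Ch}_\beta(F)$ is $D$ of an invariant form.

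By an *abelian gerbe* we mean an isomorphism class of $U(1)$-$(n-1)$-gerbes with connection, that is, a differential character [CS] with curvature $H\in\Omega^{n+1}(M)$. A *natural extension of abelian holonomy* is a natural rule assigning to each abelian gerbe $\mathcal G$ a $D$-closed form $\mathcal E(\mathcal G)\in\Omega^{ev}(X)$ with degree zero part $hol_{\mathcal G}$. No continuity, locality or multiplicativity is assumed.

**Theorem C.** A natural extension of abelian holonomy exists if and only if $v$ is admissible. The natural extensions satisfying $\mathcal E(\mathcal G\otimes\mathcal G')=\mathcal E(\mathcal G)\mathcal E(\mathcal G')$ correspond bijectively to the solutions of $(\star)$, by
$$\mathcal E(\mathcal G)=\mathrm{Ch}_\beta(hol_{\mathcal G})=hol_{\mathcal G}\cdot\exp\Big(i\int_\Sigma\beta\wedge ev^*H\Big).\tag{1}$$

**Theorem D.**

1. If a smooth 1-form $\theta$ satisfies $\theta(v)=1$ and $\iota_vd\theta=0$, then $v$ is admissible. This covers Reeb fields and suspension flows.
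2. A Killing field is admissible if and only if it has no zero. In particular, gerbe holonomy has no natural extension for the rotation of $S^2$.
3. Every $\Sigma$, and so every closed oriented surface, carries an admissible vector field with nondegenerate zeros.

The exponential formula (1) is easy to check directly. For a general $F$ there is no curvature form on $M$ to exponentiate. The main work is to construct a substitute from $F$ alone.

Write $ev_j(\gamma,x)=\gamma(x_j)$ on $X\times\Sigma^k$. Let $\int_1$ denote integration over the first copy of $\Sigma$, with the fibre differentials placed on the right.

**Theorem E.** For $F\in\mathcal T(M)$ there are tensors
$$h_k(\gamma;x_1,\dots,x_k)\in\bigotimes_{j=1}^k\Lambda^{n+1}T^*_{\gamma(x_j)}M,\qquad h_0=F.$$
They are smooth on all of $X\times\Sigma^k$, symmetric under simultaneous permutation of points and factors, linear in $F$, and natural. Let $\omega_k\in\Omega^{k(n+1)}(X\times\Sigma^k)$ be obtained by pulling back the $j$th factor along $ev_j$ and taking the wedge product in order. Then
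$$d\omega_k=\int_1\omega_{k+1}.\tag{2}$$

We obtain $h_k$ by attaching $k$ small spheres to $\gamma$ and differentiating. Recovering forms from small loops or spheres is a known technique for holonomy homomorphisms and functors [Ba, MP, SW1, Sc]. Here $F$ obeys no composition law.

## 2. Attaching bubbles

Let $S\subset\mathbb R\times\mathbb R^n$ be the unit sphere, with the boundary orientation and base point $*=(-1,0)$. Let $x\in\Sigma^k$, with repetitions allowed. Let $K_x\subset\Sigma\times S^{\times k}$ consist of the points $(y,s_1,\dots,s_k)$ for which either all $s_j=*$, or exactly one $s_j\ne*$ and $y=x_j$. Thus $K_x$ is $\Sigma$ with a sphere attached at each $x_j$.

A *pinch at $x$* is a smooth map $w=(w_0,\dots,w_k):\Sigma\to\Sigma\times S^{\times k}$ with image in $K_x$, such that $w_0$ is homotopic to the identity and $w_1,\dots,w_k$ have degree one.

**Lemma 1.**

(a) Near any point of $\Sigma^k$ there is a smooth family of pinches $w^x$ of the following *standard* form. There are fixed disjoint closed discs $D_j\subset\Sigma$ with $w_0^x=x_j$ on $D_j$. For $j\ge1$, the map $w_j$ is independent of $x$ and equals $*$ outside a compact subset of the interior of $D_j$.

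(b) Any two pinches at $x$ are smoothly homotopic through pinches at $x$.

*Proof.* (a) Fix $x^0$ and disjoint discs $D_j'$. Since $\Sigma$ is connected, there is a smooth map $\kappa\simeq\mathrm{id}$ that equals $x_j^0$ on $D_j'$. Choose smaller discs $D_j$ and cutoffs $\chi_j$, supported inside $D_j'$ and equal to $1$ on $D_j$. Put $w_0^x=\chi_jx_j$ on $D'_j$, using a chart centred at $x_j^0$, and $w_0^x=\kappa$ elsewhere. Let $w_j$ be a degree one collapse map supported inside $D_j$.

(b) Put $\pi=\pi_1\Sigma$ and replace the projection $K_x\to\Sigma$ by a fibration. Since $n\ge2$, the relative Hurewicz theorem on universal covers shows that its fibre is $(n-1)$-connected, with $\pi_n=\mathbb Z[\pi]^k$. A pinch, together with a homotopy $w_0\simeq\mathrm{id}$, gives a section. The only obstruction to a homotopy between two sections is their difference class in $H^n(\Sigma;\mathbb Z[\pi]^k)$.

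The inclusion $K_x\subset\Sigma\times S^{\times k}$ induces the augmentation $\mathbb Z[\pi]^k\to\mathbb Z^k$ on $\pi_n$ of the fibres. It sends the difference class to the differences of the degrees of $w_1,\dots,w_k$, which vanish. Poincaré duality identifies $H^n(\Sigma;A)$ with the coinvariants $A_\pi$, so augmentation is an isomorphism on $H^n$. The two pinches are therefore continuously homotopic in $K_x$.

To smooth the homotopy, choose a smooth homotopy $\kappa_t$ from $\mathrm{id}_\Sigma$ that fixes each $x_j$, with $\kappa_1$ constant near each $x_j$. Choose $c_t$ similarly for $(S,*)$. Then $r_t=\kappa_t\times c_t^{\times k}$ preserves $K_x$, and $r_1$ maps an open neighbourhood $O$ of $K_x$ into $K_x$. By Whitney approximation, the pinches $w,w'$ are smoothly homotopic in $O$. Compose this homotopy with $r_1$ and concatenate with $r_tw$ and $r_tw'$. ∎

A *bubble* on $\gamma\in X$ is a pair $(x,b)$, where $b:S\to M$ is smooth and $b(*)=\gamma(x)$. Bubbles $(x_1,b_1),\dots,(x_k,b_k)$ and $\gamma$ define a map $K_x\to M$. Its composite with a pinch is the *bubbled map* $u$. After embedding $M$ in a Euclidean space,
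$$u=\gamma\circ w_0+\sum_j\big(b_j\circ w_j-\gamma(x_j)\big),$$
so $u$ is smooth, jointly in all parameters. For $F\in\mathcal T(M)$ define
$$F\big(\gamma;(x_1,b_1),\dots,(x_k,b_k)\big)=F(u).$$
This is independent of the pinch. Indeed, a homotopy as in Lemma 1(b) has image in a finite union of $n$-dimensional submanifolds, so it has rank at most $n$.

The definition has three properties.

**(B1)** It is smooth in all variables, symmetric in the bubbles, and invariant under based thin homotopies of each $b_j$. For smoothness and invariance, use standard pinches.

**(B2)** A constant bubble may be deleted. Deleting the corresponding component of $w$ gives a pinch with the same bubbled map.

**(B3)** If $w_j(z)=*$ for all $j\ge1$, then
$$F\big(u;(z,b)\big)=F\big(\gamma;(w_0(z),b),(x_1,b_1),\dots,(x_k,b_k)\big).$$
Indeed, if $(w_0',w_1')$ is a pinch at $z$, then $(w_0w_0',w_1',w_1w_0',\dots,w_kw_0')$ is a pinch at $(w_0(z),x)$. With these pinches the two bubbled maps coincide.

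## 3. The tensors and the first variation

Fix once and for all a real $\varphi\in C_c^\infty(\mathbb R^n)$, supported in $\{|z|<1/2\}$, with $\int\varphi=1$. Define a smooth map $e=(e_0,e'):S\to\mathbb R\times\mathbb R^n$ by
$$e(s_0,s')=\begin{cases}(\varphi(s'),s')&s_0\ge0,\\(0,s')&s_0\le0.\end{cases}$$
Then $e(*)=0$ and $\int_Se^*(z_0\,dz_1\cdots dz_n)=1$. Below, $O(\varepsilon^r)$ means $\varepsilon^r$ times something smooth in all variables.

**Lemma 2.** Let $G$ be a smooth function on the maps $(S,*)\to(M,m)$, invariant under based thin homotopy. There is a unique $g\in\Lambda^{n+1}T_m^*M$ such that, for every germ $\sigma:(\mathbb R^{n+1},0)\to(M,m)$,
$$G(\sigma\circ\varepsilon e)=G(m)+\varepsilon^{n+1}g\big(\partial_0\sigma(0),\dots,\partial_n\sigma(0)\big)+O(\varepsilon^{n+2}).$$
We call $g$ the *leading term* of $G$.

*Proof.* Work in a chart $\mathbb R^L$ with $m=0$. If $b$ takes values in a linear subspace of dimension at most $n$, the homotopy $tb$ is thin, so $G(b)=G(0)$. Hence the derivatives $G^{(r)}(0)(f_1a_1,\dots,f_ra_r)$ vanish for $1\le r\le n$, scalar functions $f_i$ and vectors $a_i$. Such products span the space of based maps, so $G^{(r)}(0)=0$ for $1\le r\le n$.

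By the chain rule, the coefficients of $\varepsilon,\dots,\varepsilon^n$ vanish. The coefficient of $\varepsilon^{n+1}$ is a homogeneous polynomial of degree $n+1$ in the vectors $a_i=\partial_i\sigma(0)$. Taking $\sigma$ linear shows that it vanishes when the $a_i$ are linearly dependent. In particular, each monomial involves every $a_i$. The polynomial is therefore multilinear and alternating. ∎

Take germs $\sigma_j$ with $\sigma_j(0)=\gamma(x_j)$. Consider the coefficient of $\varepsilon_1^{n+1}\cdots\varepsilon_k^{n+1}$ in
$$F\big(\gamma;(x_1,\sigma_1\circ\varepsilon_1e),\dots,(x_k,\sigma_k\circ\varepsilon_ke)\big).$$
By Lemma 2 in each bubble separately, it is an alternating multilinear function of the first derivatives of each $\sigma_j$. This defines $h_k(\gamma;x)$.

Smoothness and symmetry follow from (B1), using affine $\sigma_j$ in charts. Linearity and naturality are immediate. No $\varepsilon_j$ occurs to a power between $1$ and $n$, so (B2) gives the product rule
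$$h_k^{FF'}(\gamma;x)=\sum_{I\sqcup J=\{1,\dots,k\}}h^F_{|I|}(\gamma;x_I)\otimes h^{F'}_{|J|}(\gamma;x_J),\tag{3}$$
with the tensor factors put in their original order.

**Lemma 3.** For $\xi\in T_\gamma X$,
$$dF_\gamma(\xi)=\int_{x\in\Sigma}h_1(\gamma;x)\big(\xi(x),d\gamma,\dots,d\gamma\big).$$

*Proof.* Choose $\Gamma:\mathbb R\times\Sigma\to M$ with $\Gamma(0,\cdot)=\gamma$ and $\partial_t\Gamma(0,\cdot)=\xi$. For $a\in C^\infty(\Sigma,\mathbb R)$ put $\tilde F(a)=F(y\mapsto\Gamma(a(y),y))$. Then $T=d\tilde F_0$ is a distribution, and $dF_\gamma(\xi)=T(1)$. It suffices to prove, in each oriented chart $\mathbb R^n\subset\Sigma$, that $T$ has density
$$\rho(x)=h_1(\gamma;x)(\xi,\partial_1\gamma,\dots,\partial_n\gamma).$$

For $\varepsilon>0$ put $z=(y-x)/\varepsilon$ and $\varphi_{x,\varepsilon}(y)=\varphi(z)$. Let $\sigma_{x,\tau}(z_0,z')=\Gamma(\tau z_0,x+z')$. We claim that
$$\tilde F(\tau\varepsilon\varphi_{x,\varepsilon})=F\big(\gamma;(x,\sigma_{x,\tau}\circ\varepsilon e)\big).\tag{4}$$

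Choose a smooth $\lambda(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Choose a smooth nondecreasing $\vartheta(r)$ equal to $\arcsin r$ for $0\le r\le1/2$ and to $\pi$ for $r\ge1$. Use the pinch
$$w_0=x+\varepsilon\lambda(|z|)z,\qquad w_1=\big(\cos\vartheta(|z|),\ \sin\vartheta(|z|)\,z/|z|\big),$$
extended by $(\mathrm{id},*)$ outside the chart. We have $e_0(w_1)=\varphi(z)$, so the bubbled map is
$$\Gamma(\tau\varepsilon\varphi_{x,\varepsilon},\psi),\qquad\psi=x+\varepsilon\big(\lambda(|z|)z+e'(w_1)\big).$$
The map $\psi$ is the identity for $|z|\le1/2$ and for $|z|\ge2$. Deform it linearly to the identity. The resulting homotopy in $M$ is stationary on $\{|z|<1/2\}$ and factors through $\gamma$ off the support of $\varphi_{x,\varepsilon}$. It is therefore thin, which proves (4).

By Lemma 2, the right side of (4) is $F(\gamma)+\tau\varepsilon^{n+1}\rho(x)+O(\varepsilon^{n+2})$. Differentiating at $\tau=0$ gives
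$$T(\varepsilon^{-n}\varphi_{x,\varepsilon})=\rho(x)+O(\varepsilon),$$
locally uniformly in $x$. The left side is a mollification of $T$, so it converges to $T$ as a distribution. Hence $T=\rho\,dx$. ∎

## 4. Proof of Theorem E

To differentiate $\omega_k$, we must move the bubbles independently of $\gamma$. We do this by joining them to $\gamma$ with line segments.

Fix a smooth $c:S\to S$, based homotopic to the identity and equal to $*$ on an open cap $N\ni*$. Fix $\chi:S\to[0,1]$ supported in $N$, with $\chi(*)=1$. For any smooth $b:S\to\mathbb R^L$ and $m\in\mathbb R^L$, put
$$b^m=(1-\chi)\,(b\circ c)+\chi m .$$
Then $b^m(*)=m$ and $b^{b(*)}=b\circ c$. Moreover:

**(T)** If $b_t$ is a thin homotopy, not necessarily based, and $m_t$ is any smooth path, then $b_t^{m_t}$ is thin.

Indeed, off the support of $\chi$ this homotopy equals $b_t\circ c$. On $N$ it factors through $(t,\chi)\in\mathbb R^2$, and $2\le n$.

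Choose charts $U_j\cong\mathbb R^L$ in $M$, and work on the open set $\mathcal O\subset X\times\Sigma^k$ where $\gamma(x_j)\in U_j$. For arbitrary smooth $b_j:S\to U_j$ put
$$\hat F(\gamma,x;b)=F\big(\gamma;(x_1,b_1^{\gamma(x_1)}),\dots,(x_k,b_k^{\gamma(x_k)})\big).$$
By (T) and (B1), $\hat F$ is invariant under free thin homotopies of each $b_j$.

It is also *locally constant in $x$*. To see this, move $x$ along a short path and use standard pinches. The homotopy of bubbled maps factors through $\gamma$ outside the discs $D_j$, and it is thin on each $D_j$ by (T).

Taking leading terms at points $m_j\in U_j$ gives smooth tensors
$$\hat h_k(\gamma,x;m)\in\bigotimes_j\Lambda^{n+1}T^*_{m_j}M,$$
locally constant in $x$. Since $b\circ c$ is based thinly homotopic to $b$,
$$\hat h_k\big(\gamma,x;\gamma(x_1),\dots,\gamma(x_k)\big)=h_k(\gamma;x).\tag{5}$$

**Lemma 4 (Bianchi identity).** Let $G$ be a smooth thin-invariant function on $C^\infty(S,\mathbb R^L)$. Its leading terms at the points of $\mathbb R^L$ form a closed $(n+1)$-form $g$.

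*Proof.* Apply the construction above with $\Sigma=S$, $M=U_1=\mathbb R^L$, $F=G$ and $k=1$. Since $S$ is connected, we obtain a function $\hat G(\gamma;b)$ and forms $\hat g(\gamma)\in\Omega^{n+1}(\mathbb R^L)$ that are independent of $x$. By Lemma 3 and (5),
$$dG_\gamma(\xi)=\int_S\hat g(\gamma)(\xi,d\gamma,\dots,d\gamma).\tag{6}$$

Suppose $\gamma$ takes values in a line through $0$. Use a standard pinch and deform $\gamma$ through the maps $t\gamma$. The homotopy of bubbled maps lies in that line outside $D_1$, and it is thin on $D_1$ by (T). At $t=0$ the bubbled map is $b^0\circ w_1$. Since $w_1$ and $c$ are homotopic to the identity, and by (T), there are thin homotopies
$$b^0\circ w_1\sim b^0\sim b^{b(*)}=b\circ c\sim b .$$
Thus $\hat G(\gamma;b)=G(b)$ and $\hat g(\gamma)=g$. Such maps $\gamma$ span $C^\infty(S,\mathbb R^L)$, so $\gamma\mapsto\hat g(\gamma)$ has zero derivative at $0$.

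Let $\Gamma:\mathbb R^2\times S\to\mathbb R^L$ be a two-parameter family $\gamma_p$. We have shown that $\hat g(\varepsilon\gamma_p)=g+O(\varepsilon^2)$. So (6) gives, as 1-forms on $\mathbb R^2$,
$$d\big(G(\varepsilon\gamma_p)\big)=\int_S(\varepsilon\Gamma)^*g+O(\varepsilon^{n+3}).$$
Apply $d$ and take the coefficient of $\varepsilon^{n+2}$. This gives $\int_S\Gamma^*(dg)_0=0$, where $(dg)_0$ is regarded as a constant form. For arbitrary vectors $a,a_0,\dots,a_n$ take
$$\Gamma(p,s)=p_1a+p_2s_0a_0+s_1a_1+\dots+s_na_n .$$
At $p=0$ we get $(dg)_0(a,a_0,\dots,a_n)\int_Ss_0\,ds_1\cdots ds_n=0$. Hence $(dg)_0=0$. Translating $G$ gives the same conclusion at every point. ∎

**Lemma 5.** At $m_j=\gamma(x_j)$, the derivative of $\hat h_k$ in $\gamma$, with $x$ and $m$ held fixed, is
$$\partial_\gamma\hat h_k(\xi)=\int_{y\in\Sigma}h_{k+1}(\gamma;y,x)\big(\xi(y),d\gamma,\dots,d\gamma;\ \cdot\ \big).$$
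The displayed vectors are inserted in the first tensor factor.

*Proof.* Fix $x$, maps $b_j:S\to U_j$ and a standard pinch. Let $\gamma_t$ be a curve through $\gamma$ with velocity $\xi$, and let $u_t$ be the bubbled map defining $\hat F(\gamma_t,x;b)$. By Lemma 3,
$$\partial_\gamma\hat F(\xi)=\int_{z\in\Sigma}h_1(u_0;z)(\dot u_0,du_0,\dots,du_0).$$
Let $\eta(y)$ be the leading term of
$$b_0\mapsto F\big(\gamma;(y,b_0),(x_1,b_1^{\gamma(x_1)}),\dots,(x_k,b_k^{\gamma(x_k)})\big),$$
and let $\nu$ be the smooth $n$-form $\eta(y)(\xi,d\gamma,\dots,d\gamma)$ on $\Sigma$.

Outside the discs we have $u_t=\gamma_t\circ w_0$, and $h_1(u_0;z)=\eta(w_0(z))$ by (B3). So the integrand there is $w_0^*\nu$. On each disc the integrand vanishes by (T), and $w_0^*\nu$ vanishes because $w_0$ is constant. Since $w_0$ has degree one, $\partial_\gamma\hat F(\xi)=\int_\Sigma\nu$.

Now put $b_j=\sigma_j\circ\varepsilon_je$ with $\sigma_j(0)=\gamma(x_j)$, and take the coefficient of $\prod\varepsilon_j^{n+1}$. ∎

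*End of the proof of Theorem E.* Regard $\hat h_k$ as a form $\Theta$ on $\mathcal O\times\prod U_j$ that involves only the differentials of the $m_j$. By (5), $\omega_k$ is its pullback along $(\mathrm{id},ev_1,\dots,ev_k)$.

The $x$-derivative of $\Theta$ is zero. Its exterior derivative in $m_j$ is zero by Lemma 4, applied to the function of $b_j$ obtained from $\hat F$ by taking leading coefficients in the other bubbles. Only the $\gamma$-derivative remains. By Lemma 5 its pullback is $\int_1\omega_{k+1}$. No sign appears, because moving $n$ fibre differentials past $k(n+1)$ others contributes $(-1)^{kn(n+1)}=1$. ∎

## 5. Proof of Theorems A and B

For homogeneous currents $\alpha_1,\dots,\alpha_k$ on $\Sigma$ define
$$C(\alpha_1,\dots,\alpha_k)=\Big(\int_1\Big)^k\alpha_k(x_k)\wedge\dots\wedge\alpha_1(x_1)\wedge\omega_k,\qquad C()=F,$$
and extend multilinearly. This pairs a tensor product of currents with a smooth family of smooth forms. The result is a smooth form on $X$ of degree $\sum(|\alpha_j|+1)$.

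Interchanging two adjacent points multiplies $\omega_k$ by $(-1)^{n+1}$ and the orientation of $\Sigma^k$ by $(-1)^n$. Hence
$$C(\dots,\alpha,\alpha',\dots)=-(-1)^{|\alpha||\alpha'|}C(\dots,\alpha',\alpha,\dots).\tag{7}$$

Put $r_j=|\alpha_{j+1}|+\dots+|\alpha_k|$. Since $\int_1$ commutes with $d$, equation (2) gives
$$dC(\alpha_1,\dots,\alpha_k)=(-1)^{r_0}C(1,\alpha_1,\dots,\alpha_k)+\sum_j(-1)^{r_j}C(\dots,d\alpha_j,\dots).\tag{8}$$

Let $V$ be the diagonal vector field defined by $v$ on $\Sigma^k$. Each $d(ev_j)$ kills $\tilde v-V$, so $\iota_{\tilde v-V}\omega_k=0$. Also, the fibre integral of a contraction with $V$ is zero. We may therefore replace $\iota_{\tilde v}$ by $\iota_{\tilde v-V}$ under the integral, which gives
$$\iota_{\tilde v}C(\alpha_1,\dots,\alpha_k)=-\sum_j(-1)^{r_j}C(\dots,\iota_v\alpha_j,\dots).\tag{9}$$

*Proof of Theorem A.* Let $dt^{[m]}$ be the list containing $m_j$ copies of $dt_j$ for each $j$. Set $F_m=C(dt^{[m]})/m!$, where $m!=\prod m_j!$. By (7)–(9),
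$$dC(dt^{[m]})=C(dt^{[m]},1),\qquad \iota_{\tilde v_j}C(dt^{[m+1_j]})=-(m_j+1)\,C(dt^{[m]},1).$$
Dividing by the factorials proves the theorem. ∎

*Proof of Theorem B.* Write $\beta^{[k]}$ for $k$ copies of $\beta$, and set
$$\mathrm{Ch}_\beta(F)=\sum_{k\ge0}\frac1{k!}C(\beta^{[k]}).$$
The $k$th term is even and has degree at least $2k$, so the sum is finite in each degree. Since $\delta\beta=-1$, equations (7)–(9) give
$$D\,C(\beta^{[k]})=C(\beta^{[k]},1)-k\,C(\beta^{[k-1]},1).$$
The sum telescopes, so $D\,\mathrm{Ch}_\beta(F)=0$.

Naturality and linearity are inherited from $h_k$. For multiplicativity, insert (3) and reorder the points so that $I$ comes first. As in (7), this costs no sign because $\beta$ is odd. Integrating over $I$ and then $J$ gives
$$C^{FF'}(\beta^{[k]})=\sum_l\binom kl C^F(\beta^{[l]})\wedge C^{F'}(\beta^{[k-l]}).$$
Hence $\mathrm{Ch}_\beta(FF')=\mathrm{Ch}_\beta(F)\,\mathrm{Ch}_\beta(F')$.

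If $\beta'$ is a smooth solution, the even current $\mu=\beta'\wedge\beta$ satisfies $\delta\mu=\beta'-\beta$. Put $\beta_s=(1-s)\beta+s\beta'$. Equations (7)–(9) give
$$D\,C(\beta_s^{[k]},\mu)=C(\beta_s^{[k]},\delta\mu)+C(\beta_s^{[k]},1,\mu)-k\,C(\beta_s^{[k-1]},1,\mu).$$
Divide by $k!$, sum, and integrate over $s$. We get
$$\mathrm{Ch}_{\beta'}(F)-\mathrm{Ch}_\beta(F)=D\Lambda,\qquad\Lambda=\int_0^1\sum_k\frac1{k!}C(\beta_s^{[k]},\mu)\,ds .$$
Finally, $\mathcal L_{\tilde v}\Lambda=D^2\Lambda=0$. ∎

## 6. Gerbes

### Abelian gerbes

A differential character takes the value $\exp(i\int_cH)$ on a boundary $\partial c$. Its holonomy therefore lies in $\mathcal T(M)$. If $b_j$ lies in a chart on which $H=dB_j$, contracting the bubbles gives
$$hol\big(\gamma;(x_1,b_1),\dots,(x_k,b_k)\big)=hol(\gamma)\prod_j\exp\Big(i\int_Sb_j^*B_j\Big).$$
Since $e$ encloses volume one, $h_k=i^k\,hol\cdot H^{\otimes k}$. This proves the second equality in (1).

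On $T^2$ we have
$$\int dt\wedge ev^*H=\int\iota_{\mathbf u}H\,dt\,du,\qquad \int du\wedge ev^*H=-\int\iota_{\mathbf t}H\,dt\,du .$$
Hence
$$F_{(k,\ell)}=\frac{(-1)^\ell i^{k+\ell}}{k!\,\ell!}\Big(\int\iota_{\mathbf u}H\,dt\,du\Big)^k\Big(\int\iota_{\mathbf t}H\,dt\,du\Big)^\ell hol,$$
which is the formula for $hol_{2k,2\ell}$ in [TWZ, §4.3].

For $v=\partial_t+\partial_u$, equation $(\star)$ says that $\beta$ is a closed 1-current with $\iota_v\beta=1$. Its solutions are $\beta=du+f(t-u)(dt-du)$, where $f$ is any distribution on the circle. By Theorem C these give all natural multiplicative extensions. The family in [TWZ] is the case where $f$ is the constant $a$.

### Non-abelian gerbes

Let $\partial:E\to G$ be a Lie crossed module, with action $\triangleright$. Take a 2-bundle with connection in the sense of [FP]; their definition includes vanishing fake curvature.

Cut $T^2$ into a square, subdivide it, and assign trivializing neighbourhoods periodically. The holonomy of $\gamma$ is then a triple $(a,b,q)\in G\times G\times E$ with $\partial q=aba^{-1}b^{-1}$. One such choice works for all nearby $\gamma$. The triple is then smooth in $\gamma$, being a finite product of transition data and solutions of ordinary differential equations.

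By [FP, §5.1, in particular Theorems 5.4 and 5.8], the holonomies before and after a change of choices, or a free thin homotopy, are opposite faces of a flat cube. For a torus, opposite side faces of that cube agree. So the triple changes by a composite of the moves
$$(a,b,q)\mapsto(gag^{-1},\,gbg^{-1},\,g\triangleright q),$$
$$(a,b,q)\mapsto\big(\partial(x)a,\ \partial(y)b,\ x\,(a\triangleright y)\,q\,(b\triangleright x)^{-1}y^{-1}\big),$$
with $g\in G$ and $x,y\in E$. Any smooth function $f$ invariant under these moves therefore defines a *Wilson function* $W_f(\gamma)=f(a,b,q)$ in $\mathcal T(M)$.

**Corollary.** For every Lie crossed module and every 2-bundle with connection, each Wilson function $W_f$ is the first term of a system of forms satisfying the equations of [TWZ]. It has an equivariantly closed extension for every admissible vector field on $T^2$, in particular for every nonzero constant one.

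## 7. Proof of Theorem C

Theorem B proves that admissibility is sufficient. For necessity, let $\mathcal E$ be a natural extension. For a real form $B\in\Omega^n(M)$, write $\mathcal E(B)$ for its value on the character $c\mapsto\exp(i\int_cB)$. Then $\mathcal E(B+dA)=\mathcal E(B)$.

**Step 1: linearization.** A smooth family $B_r$, $r\in\mathbb R^q$, is the restriction of a single form on $\mathbb R^q\times M$. Apply $\mathcal E$ to that form and evaluate on the plots $(r,p)\mapsto(r,\gamma_p)$. By naturality, $\mathcal E(B_r)$ depends smoothly on $r$. Thus the value of $\mathcal E(B)$ on fixed tangent vectors of a plot is a smooth function on the Fréchet space $\Omega^n(M)$. Consequently
$$L(B)=-i\,\tfrac d{dr}\big|_{r=0}\mathcal E(rB)$$
is linear and continuous in $B$, after any such evaluation. It is natural, $D$-closed, and zero on exact forms. Its degree zero part is $\int_\Sigma ev^*B$.

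**Step 2: the linearization is given by a current.** Fix an even $j\ge2$. For $B\in\Omega^n(\mathbb R^j\times\Sigma)$, let $\ell(B)$ be the value of $L(B)$ on the plot $p\mapsto(p,\mathrm{id}_\Sigma)$, at $p=0$, on the standard basis. By naturality, $\ell$ determines the degree $j$ part of $L$ for every $M$. Naturality also gives
$$\ell(A^*B)=\det A\cdot\ell(B)\qquad\text{for every linear }A:\mathbb R^j\to\mathbb R^j.\tag{10}$$

Take $A=\mathrm{diag}(r_1,\dots,r_j)$ and apply $\partial_{r_1}\cdots\partial_{r_j}$ at $0$. This shows that $\ell(B)=\ell(B')$, where
$$B'=\partial_{r_1}\cdots\partial_{r_j}A^*B\big|_{r=0}=\sum_{I\subset\{1,\dots,j\}}\Big(\prod_{l\in I}p_l\Big)\,dp_{I^c}\wedge\alpha_I,\qquad\alpha_I\in\Omega(\Sigma).$$
A term with $|I|\ge2$ is fixed by a transposition, so $\ell$ kills it by (10). A term with $|I|=1$ is a permutation of a form
$$B_\alpha=p_1\,dp_2\cdots dp_j\wedge\alpha .$$
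The term with $I=\emptyset$ differs from such a form by an exact form. So a continuous linear functional that satisfies (10) and kills exact forms is determined by its values on the $B_\alpha$.

Define a current of degree $j-1$ by $\int_\Sigma\beta_{j-1}\wedge\alpha=\ell(B_\alpha)$. For any current $\mu$ put $\tau_\mu(B)=\int_\Sigma\mu\wedge ev^*dB$. If $\mu$ has degree $j-1$, then on our plot, for any $j\ge1$,
$$\tau_\mu(B_\alpha)_{p=0}(\partial_1,\dots,\partial_j)=\int_\Sigma\mu\wedge\alpha.\tag{11}$$
The functional defined by $\tau_{\beta_{j-1}}$ is also continuous, satisfies (10) and kills exact forms. By (11) it equals $\ell$. With $\beta=\beta_1+\beta_3+\cdots$ we conclude that
$$L(B)=\int_\Sigma ev^*B+\tau_\beta(B).$$

**Step 3: the current solves $(\star)$.** The calculation behind (8) and (9) gives $D\tau_\beta=\tau_{\delta\beta}$. Hence $0=DL=\tau_{1+\delta\beta}$. By (11), $1+\delta\beta=0$, which is $(\star)$.

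**Step 4: classification.** Suppose $\mathcal E$ is multiplicative. Then $\mathcal E(0)$ is an invertible idempotent, so it equals $1$. Also $\frac d{dr}\mathcal E(rB)=iL(B)\,\mathcal E(rB)$. Hence $\mathcal E(B)=\exp(iL(B))$, which is (1).

For a general $\mathcal G$, it suffices to check (1) on plots $\mathbb R^j\times\Sigma\to M$. Since $H^{n+1}(\mathbb R^j\times\Sigma;\mathbb Z)=0$, the pullback of $\mathcal G$ is given by a global form $B$ [CS]. So (1) follows by naturality.

Conversely, (1) is multiplicative for every solution $\beta$, and it determines $\beta$ by (11). ∎

## 8. Proof of Theorem D

**Part 1.** The form $\beta=\theta\wedge\sum_{j\ge0}(d\theta)^j$, familiar from equivariant localization [BGV, §7.2], solves $(\star)$.

**Part 2.** Let $v$ be Killing, with dual 1-form $v^\flat$. If $v$ has no zero, apply Part 1 to the invariant form $\theta=v^\flat/|v|^2$.

Conversely, suppose $\beta$ solves $(\star)$. Every smooth $\delta$-closed form $\alpha$ equals $-\delta(\beta\wedge\alpha)$. Its top degree part is then exact, so $\int_\Sigma\alpha=0$.

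Suppose that $Z$ is a component of the zero set of $v$. It is a closed orientable submanifold. Choose a volume form $\mu$ on $Z$ and an invariant tubular projection $\pi$ onto $Z$. Choose a smooth function $f$ on $\mathbb R$, equal to $1$ near $0$ and with sufficiently small support. Near $Z$ put
$$\alpha=f\big(|v|^2-dv^\flat\big)\wedge\pi^*\mu,$$
using the finite Taylor expansion in $dv^\flat$, and extend by zero. This form is $\delta$-closed, because $|v|^2-dv^\flat=-\delta v^\flat$ and $\delta^2v^\flat=-\mathcal L_vv^\flat=0$.

By the localization formula [BGV, Theorem 7.13], $\int_\Sigma\alpha$ is a nonzero constant times the integral over $Z$ of $\mu$ divided by the equivariant Euler form of the normal bundle. Since $\mu$ has top degree, only the degree zero part of that Euler form contributes, and it is a nonzero constant. So $\int_\Sigma\alpha\ne0$, a contradiction.

**Part 3.** Choose a Morse function $f$ on $\Sigma$, with disjoint Morse charts in which $f=\mathrm{const}-|x|^2+|y|^2$. Choose $v$ with $v(f)>0$ away from the critical points and
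$$v=-x\cdot\partial_x+n\,y\cdot\partial_y$$
near them. Take a volume form that is Euclidean near the critical points. Then $\operatorname{div}v\ge1$ near every critical point that is not a local maximum. We will solve $v(u)=1$ in distributions. Then $\beta=du$ solves $(\star)$.

Let $u_0$ equal $-\log|x|$ near each local maximum and be smooth elsewhere. The function $g=1-v(u_0)$ is smooth and vanishes on small open balls around the maxima. The complement $A$ of these balls is compact and backward invariant under the flow $\Phi_t$ of $v$.

On $A$, outside fixed neighbourhoods of the critical points, $v(f)$ has a positive lower bound. So a backward orbit in $A$ spends a uniformly bounded time outside the region where $\operatorname{div}v\ge1$. It follows that $\operatorname{vol}(\Phi_{-t}A)\le Ce^{-t}$ for some constant $C$.

The bounded function $g\circ\Phi_t$ is supported in $\Phi_{-t}A$. Hence $u_1=-\int_0^\infty g\circ\Phi_t\,dt$ converges in $L^1$, and
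$$v(u_1)=\lim_{t\to\infty}(g-g\circ\Phi_t)=g$$
in distributions. Thus $u=u_0+u_1$ satisfies $v(u)=1$. ∎

## References

- [AW] H. Abbaspour, F. Wagemann, *On 2-holonomy*, J. Aust. Math. Soc., published online 2019.
- [Ba] J. W. Barrett, *Holonomy and path structures in general relativity and Yang–Mills theory*, Internat. J. Theoret. Phys. 30 (1991).
- [BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.
- [Bi] J.-M. Bismut, *Index theorem and equivariant cohomology on the loop space*, Comm. Math. Phys. 98 (1985).
- [CS] J. Cheeger, J. Simons, *Differential characters and geometric invariants*, in Lecture Notes in Math. 1167, Springer, 1985.
- [DH] G. Dai, F. Han, *Elliptic Chern characters and elliptic Atiyah–Witten formula*, arXiv:2601.18126.
- [FP] J. Faria Martins, R. Picken, *Surface holonomy for non-abelian 2-bundles via double groupoids*, Adv. Math. 226 (2011). Numbering follows arXiv:0808.3964.
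- [GJP] E. Getzler, J. D. S. Jones, S. Petrack, *Differential forms on loop spaces and the cyclic bar complex*, Topology 30 (1991).
- [Gl] C. Glass, *The derivative of global surface-holonomy for a non-abelian gerbe*, Differential Geom. Appl. 75 (2021).
- [HM1] F. Han, V. Mathai, *T-duality with H-flux for 2d σ-models*, arXiv:2207.03134.
- [HM2] F. Han, V. Mathai, *Brane space localization and genus-0 T-duality with H-flux*, arXiv:2610.12825.
- [KM] A. Kriegl, P. Michor, *The Convenient Setting of Global Analysis*, AMS, 1997.
- [MP] M. Mackaay, R. Picken, *Holonomy and parallel transport for abelian gerbes*, arXiv:math/0007053.
- [Sc] N. Scalbi, *Differential cohomology as diffeological homotopy theory*, arXiv:2408.02593.
- [SW1] U. Schreiber, K. Waldorf, *Smooth functors vs. differential forms*, arXiv:0802.0663.
- [SW2] U. Schreiber, K. Waldorf, *Connections on non-abelian gerbes and their holonomy*, Theory Appl. Categ. 28 (2013).
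- [TWZ] T. Tradler, S. O. Wilson, M. Zeinalian, *Equivariant holonomy for bundles and abelian gerbes*, arXiv:1106.1668.
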